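\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{tikz}
\theoremstyle{definition}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proofof}[1]{\medskip\noindent {\bf{Proof of #1.}}}{\hfill\qed\medskip}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}

\title[Billiards with one sided mirrors and null attractors]{Polygonal Billiards with One Sided Mirrors: Null Attractors and Absence of Periodic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an open set of polygons with holes and a single one-sided mirror in which the billiard attractor has measure zero exactly when a certain ratio of angles is irrational. On a second open set the attractor always has positive measure, and on a third almost every table has no periodic orbit. Every interval translation mapping occurs as the dynamics of the directions in such a billiard. With finitely many mirrors all of these examples can be placed in any given polygon.
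\end{abstract}
\maketitle

\section{Introduction}
A table $\Pi$ is a polygon together with one or several segments, the one-sided mirrors. A particle travels through it along straight lines with unit speed. It bounces elastically off the boundary and off the front of each mirror, and it does not notice a mirror which it meets from behind. Two beams can merge at a mirror, so the flow may lose volume. The part of the phase space which survives forever is the attractor.

These billiards go back to M.~Boshernitzan and I.~Kornfeld \cite{BK}. When all angles are rational multiples of $\pi$, the motion in a fixed direction reduces to an interval translation mapping (ITM). They conjectured that almost every ITM is of finite type, in which case its attractor is a finite union of intervals. This was proved for double rotations in \cite{SIA} and for three intervals in \cite{V}, and finite type holds on an open and dense set for any number of intervals \cite{DSS}. A.~Skripchenko and S.~Troubetzkoy \cite{ST1} studied the square with a vertical mirror by means of double rotations, and asked for which polygons with one-sided mirrors the attractor of the whole flow has full, positive or zero measure. For arbitrary angles they proved that the topological entropy vanishes \cite{ST2}. The small attractors found in \cite{BK,BT,ST1} occur in exceptional single directions, and we know of no earlier table whose whole attractor has measure zero.

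The results on ITMs suggest that a typical table should have an attractor of positive measure. We show that this is false. Already for a single mirror there is an open set of tables in which the attractor has measure zero almost surely, and in this set we determine exactly when it does (Theorem \ref{null}). Positive measure also occurs on an open set (Theorem \ref{positive}), while full measure never occurs. In a third open set almost every table has no periodic orbit (Theorem \ref{aperiodic}). Thus the periodic orbit problem, which for ordinary polygons is answered positively in a recent preprint of G.~Forni \cite{F}, has a negative answer for polygons with one-sided mirrors. Theorem \ref{null} comes from a new link with ITMs: each of them can be made to act on the \emph{directions} of a billiard, in a way which survives perturbation of the table (Theorem \ref{itm}).

The proofs use no results about ITMs, except in Corollary \ref{dimzero}, but several of the ideas have a history. Beams have been steered through systems of mirrors in \cite{RTY,ABS}, and an irrational rotation of positions was produced with flat mirrors in \cite{MSZ}. Collimating light by a thin cone is classical in optics. We use the mechanism which makes periodic orbits of odd period stable \cite{VGS}. Our attractors are null for the same reason that invariant graphs of pinched skew products collapse along the orbit of the pinch \cite{GOPY,K}. The map behind Theorem \ref{aperiodic} is a version of second order sigma-delta modulation (see \cite{GT}). The main task is to make such a device capture all of the light, using one mirror and no relations between the angles.

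\section{The results}

Polygons are compact and connected, and may have polygonal holes. A \emph{table with one mirror} is a polygon with a one-sided mirror $I$ which joins a vertex to an interior point. The coordinates of the vertices and of the free end of $I$ are independent parameters; the words \emph{open} and \emph{almost every} refer to them.

We discard the null set of orbits which hit a vertex or an end of a mirror. Let $X$ be the remaining phase space and $\phi_t$ the billiard flow. As in \cite{ST1} the \emph{attractor} is
$$\A:=\bigcap_{t\ge 0}\phi_t X,$$
and it is measured with the Liouville measure. It never has full measure, since a vector close to the transparent side of a mirror and pointing away from it has only a short past. (In Corollary 3 of \cite{ST1} the word ``full'' should be read as ``positive''.) It has measure zero if and only if the volume of $\phi_tX$ tends to zero.

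\begin{theorem}\label{null}
There are a nonempty open set $\U$ of tables with one mirror and a real analytic submersion $\omega:\U\to\R$ such that the attractor of $\Pi\in\U$ has measure zero if and only if $\omega(\Pi)$ is irrational. In particular it has measure zero for almost every $\Pi\in\U$, and positive measure for a dense set of $\Pi\in\U$.
\end{theorem}

\begin{theorem}\label{positive}
There is a nonempty open set of tables with one mirror whose attractors all have positive measure.
\end{theorem}

\begin{theorem}\label{aperiodic}
There is a nonempty open set of tables with one mirror in which every table outside a countable union of hypersurfaces has no periodic orbit.
\end{theorem}

For $d\ge1$ let $\F_d$ be the set of maps $F:\R\to\R$ of the form
$$F(x)=x+t_i\quad\text{for } c_i\le x<c_{i+1},\qquad 0\le i\le d,$$
where $c_0=-\infty$, $0=c_1<\dots<c_d$, $c_{d+1}=\infty$ and $t_0>0>t_d$. We identify $\F_d$ with an open subset of $\R^{2d}$. The interval
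$$J:=\{x:|x|\le c_d+\max|t_i|\}$$
is mapped into itself, and every orbit enters it. Any ITM of $[0,1)$ extends to such a map, all of whose orbits enter $[0,1)$: add $1/2$ if $x<0$ and subtract $1/2$ if $x\ge1$.

\begin{theorem}\label{itm}
Let $F\in\F_d$. There are an open set $\U$ of tables with one mirror and a real analytic submersion $\Pi\mapsto F_\Pi$ from $\U$ to $\F_d$, whose image contains the map $\eps F(\cdot/\eps)$ for some $\eps>0$, such that the following holds for every $\Pi\in\U$.
\begin{enumerate}
\item There is a subsegment of $I$ which is crossed infinitely often by every orbit that is not eventually periodic. The angles $x_n$ of the successive crossings, measured from a direction depending only on $\Pi$, satisfy $x_{n+1}=F_\Pi(x_n)$ for all large $n$.
\item If $F_\Pi$ has no periodic point, then $\A$ has measure zero.
\item If one of the points $c_i$ is periodic for $F_\Pi$ and its orbit contains no other $c_j$, then $\A$ has positive measure.
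\end{enumerate}
\end{theorem}

Eventually periodic orbits use only countably many directions, so part (1) applies to almost every orbit. Theorem \ref{null} is the case $d=1$ with $\omega=t_0/t_1$. Indeed, every orbit of $F_\Pi$ then enters $[t_1,t_0)$, where $F_\Pi$ is a circle rotation, and this rotation is periodic exactly when $\omega$ is rational.

Other choices of $F$ concentrate the directions themselves.

\begin{corollary}\label{dimzero}
There are a table with one mirror and a compact set $\Lambda\subset\mathbb S^1$ of Hausdorff dimension zero such that along almost every orbit the distance from the direction to $\Lambda$ tends to zero.
\end{corollary}

\begin{proof}
There is an ITM $F$ of $[0,1)$ for which $\bigcap_nF^n[0,1)$ has Hausdorff dimension zero (\cite[Theorem 10]{BT}, see also \cite[Theorem 2]{ST1}). The compact set $\bigcap_n\overline{F^n[0,1)}$ differs from it by a countable set and contains all limit points of orbits. Extend $F$ to $\R$ and take a table with $F_\Pi=\eps F(\cdot/\eps)$. In the construction below, all directions between the $n$th crossing and the next have the form $\pm x_n+\gamma$, with $\gamma$ in a fixed finite set.
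\end{proof}

The polygons we construct have holes. If more mirrors are allowed then the polygon can be prescribed; for instance it can be a square.

\begin{corollary}\label{any}
In any polygon $Q$ one can place finitely many one-sided mirrors so that the attractor has measure zero. One can also place them so that there is no periodic orbit.
\end{corollary}

\begin{proof}
Put a small copy $\Pi$ of a table from Theorem \ref{null} or \ref{aperiodic} in the interior of $Q$, and turn each of its sides into a mirror reflecting towards $\Pi$. Triangulate the rest of $Q$, and number the triangles so that each has a side in common with $\Pi$ or with an earlier triangle. On each side common to two triangles put a mirror reflecting towards the earlier one. From inside a triangle at most two sides reflect, so an orbit leaves it in bounded time, to an earlier triangle or to $\Pi$. Thus the attractor and the periodic orbits are those of $\Pi$.
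\end{proof}

These results do not classify all tables, and they leave the following open.

\medskip
\noindent{\bf Question:} Can the attractor have measure zero in a simply connected polygon with a single mirror? Does it have measure zero for almost every table in Theorem \ref{aperiodic}?

\section{Networks of beams}

All our tables consist of a standard frame and of small triangular holes, the \emph{obstacles}. In this section we show that the obstacles can be arranged so that every orbit either eventually follows a prescribed network or is turned into one very thin beam. We repeatedly use two facts about a wedge, both immediate by unfolding: the number of reflections of an orbit is bounded, and the distance from the apex to the line of motion is preserved.

\subsection{The frame}
Let $o$ be the origin and $D$ the open disc of radius $3$ around it. For $0\le k\le6$ let $V_k$ be the point with radius $100\cdot2^k$ and polar angle $\pi/2-k\pi/4$. For small $h>0$ put $K=(-h,h^3)$ and $S=(0,h^2)$. The \emph{frame} is the polygon $SV_0\dots V_6K$ with the mirror $I$ from $V_6$ to $(1,0)$, reflecting on its upper side (Figure \ref{fig}). Let $W$ be the side $SV_0$. The triangle lying vertically between $I$ and $V_6K$ is the \emph{collector}, and the trapezoid lying vertically between $I$ and $KS$ is the \emph{horn}.

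We allow all these points to move by at most $h^4$. We then adjust the coordinates so that $I$ is still on the horizontal axis and the line of $W$ still passes through $o$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.15,>=stealth,font=\small]
\draw (0,0.25)--(90:1.1)--(45:1.3)--(0:1.55)--(-45:1.85)--(-90:2.15)--(-135:2.6)--(-3.1,0)--(-0.5,0.1)--cycle;
\draw[very thick,blue] (-3.1,0)--(0.4,0);
\draw[dashed] (0,0) circle (0.85);
\node[above] at (0,1.1) {$V_0$};
\node[left] at (-3.1,0) {$V_6$};
\node[above] at (-0.52,0.1) {$K$};
\node[right] at (0,0.33) {$S$};
\node[below] at (-1.7,0) {$I$};
\node at (0.2,-0.5) {$D$};
\begin{scope}[xshift=4.2cm,yshift=-1.1cm]
\draw[very thick,blue] (-1.8,0)--(1.8,0);
\draw[->] (0,0)--(1.5,1.5);
\draw[->] (1.5,1.5)--(-1.5,1.5);
\draw (-1.5,1.5)--(0,0);
\draw[->,dashed] (-0.9,-0.9)--(0,0);
\fill (0.55,0.55) circle (0.04) node[left] {$w^-$};
\fill (1,1) circle (0.04) node[right] {$w^+$};
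\draw[->,dashed] (0.55,0.55)--(1.9,0.35);
\draw[->,dashed] (1,1)--(0.7,2.1);
\node[below right] at (0,0) {$m$};
\node[below] at (1.6,0) {$I$};
\end{scope}
\end{tikzpicture}
\caption{The frame (not to scale) and a resonator.}
\label{fig}
\end{figure}

\begin{lemma}\label{frame}
Suppose that $h$ is small and that all obstacles lie in the right half of $D$.
\begin{enumerate}
\item An orbit which enters the collector leaves it through the horn. On leaving the horn it is $O(h)$-close, in position and direction, to the ray from $o$ along the positive horizontal axis.
\item An orbit which never enters the collector eventually stays in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The collector is a wedge, so the orbit leaves it by its vertical side, moving to the right. Reflections in the horn do not decrease the horizontal velocity, so the orbit traverses the horn. It enters the horn at distance $O(h^2)$ from the apex of the horn and leaves at distance at least $h/2$. Hence its final direction makes an angle $O(h)$ with the radius from the apex, which is itself $O(h)$-close to horizontal.

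(2) Let $\xi$ be the position, $v$ the velocity and $M=\xi_2v_1-\xi_1v_2$. Outside $D$ the orbit can only be reflected by $W$ and by the sides $V_kV_{k+1}$. Let $\tau$ be the unit tangent of the side, oriented from $S$ towards $V_6$, and $n$ the inner normal. A reflection $v\mapsto v'$ adds $|v'-v|\langle\xi,\tau\rangle$ to $M$. On $W\setminus D$ we have $\langle\xi,\tau\rangle\ge3$. The side $V_kV_{k+1}$ has length less than $1.5|V_k|$, and therefore on it
$$\langle\xi,\tau\rangle\ge 100\,\frac{\sqrt2-1}{1.5}>27,\qquad \frac{|\langle\xi,n\rangle|}{|\xi|}\ge\frac{\sqrt2}{3}>0.47 .$$

Suppose that the orbit leaves $D$. Then $|M|\le3$. Since $W$ is radial, the orbit keeps moving outwards with $|M|\le 3$ until it hits a side $V_kV_{k+1}$. There $v$ is within $0.04$ of $\xi/|\xi|$, so $|v'-v|>0.8$ and $M$ increases by more than $6$. From then on $M>3$, and the orbit cannot return to $D$.

It remains to exclude an orbit which stays outside $D$ forever. Since $M$ is bounded, the sum of $|v'-v|$ over its reflections would be finite. Its velocity would converge, which is impossible in a bounded table.
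\end{proof}

\subsection{Networks}
A \emph{network} has a finite set $Z$ of \emph{nodes} and a finite set of oriented \emph{links}. One node is $o$; the others lie in the open right half of $D$ and not on $I$. The only link at $o$ is the \emph{source link}, the segment from $o$ to the node $(2,0)$. Every other link is an orbit segment of the frame which joins two nodes and avoids $W$ and the free end of $I$. No link has a node in its interior, but links may cross. We make two requirements.
\begin{itemize}
\item At each node $z\ne o$ at least one link ends, and all links ending there arrive with the same direction $u=u(z)$. There is a second direction $u'=u'(z)\neq\pm u$. Either $z$ is a \emph{relay}, with one outgoing link, of direction $u'$, or it is a \emph{switch}, with two, of directions $u'$ and $u$.
\item Apart from the source link, links meet $I$ in pairs, at \emph{junctions}: one link is reflected, the other crosses from below at the same point, and from there on they coincide.
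\end{itemize}
The \emph{ports} of $z\neq o$ are $-u$ and the directions of the outgoing links. A ray leaving $z$ through a port follows a link, forwards or backwards, up to the next node.

Networks are easy to draw. Any initial ray can be joined to any final ray by a chain of links through new relays, going around the free end of $I$ if necessary; a generic choice keeps the nodes off the other links. We call such a chain a \emph{route}. Two routes are merged by leading them to a new junction, one from above and one from below. We always begin a route with at least two relays of its \emph{own}, shared with no other route and joined by straight links. By varying their number we prescribe the parity of the number of reflections along the route.

\subsection{Realizations}
Fix a network. We first place obstacles which dispose of stray light. Let $G$ be the group of order four generated by the reflections in the coordinate axes. For every node $z\ne o$, and every direction $w$ which points from $z$ to a point of $GZ\setminus\{z\}$ and is not a port, mark the point $z+tw$. Here $t>0$ is so small that the marked points are distinct and lie on no link, and that the disc of radius $2t$ around $z$ lies in the right half of $D$ and misses $I$ and the other nodes. Let $Z'$ be the set of marked points.

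Let $\Theta$ be the finite, $G$-invariant set of directions of segments joining two distinct points of $G(Z\cup Z')$. Call a line \emph{harmless} if the reflection in it maps $\Theta$ to a set disjoint from $\Theta$. This excludes only finitely many slopes. Around each point of $Z'$ put a triangular obstacle with harmless sides, a \emph{blocker}. The blockers are disjoint from each other, from $I$ and from the links. Their diameters are at most $\kappa$, a small number depending only on the network and on the chosen slopes.

For each node $z\ne o$ fix a triangle $\Delta(z)$ with two harmless sides and one \emph{active} side, whose outer normal has the direction of $u'-u$. Thus the active side reflects $u$ to $u'$. We also require that the opposite vertex projects along $u$ to an interior point of the active side. These shapes are chosen before $\kappa$.

An \emph{$r$-realization} of the network is a table made of a frame with $h\le r$, the blockers, and for each node $z\neq o$ a triangular obstacle within distance $r$ of $z$ whose outer normals are within $r$ of those of $\Delta(z)$. The vertices of the blockers may also be moved by at most $h^4$. We say that an orbit \emph{follows} a path of links if it stays close to it and is reflected precisely where the path turns, by $I$ or by an active side. The precision tends to zero with $r$.

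\begin{theorem}\label{network}
If $r$ is small enough, then in any $r$-realization an orbit which never enters the collector eventually follows an infinite path whose links are all traversed forwards or all traversed backwards.
\end{theorem}

\begin{proof}
By Lemma \ref{frame} we may assume that the orbit stays in $D$. Call a \emph{stop} either a reflection by an obstacle or a visit to the horn. Each stop takes place near a point of $Z\cup Z'$, the horn being near $o$. Between stops the orbit meets only $I$ and $W$, a bounded number of times, and it unfolds to a segment in $D$. So there are infinitely many stops.

Consider consecutive stops near $a$ and $b$. The unfolded orbit runs from near $a$ to near $gb$ for some $g\in G$. If $a=gb$, then the orbit returns to the same obstacle, or to the horn, after a short flight. The former is impossible because obstacles are convex and away from $I$ and $W$. The latter is impossible because the orbit leaves the horn moving to the right, and neither $I$ nor $W$ decreases its horizontal velocity. Therefore $a\ne gb$, and at every stop after the first both the incoming and the outgoing direction are within $O(r+\kappa)$ of $\Theta$. For small $\kappa$ and $r$ such a stop cannot be a reflection by a harmless side. Thus from the second stop on the orbit hits no blocker, and hits the other obstacles only on their active sides.

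Now let $r\to0$, and take such pieces of orbits, each running from one stop to the next but one. Their lengths are bounded. By compactness it suffices to describe their uniform limits. A limit is a broken line which misses $Z'$ and turns only on $I$, on $W$, at $o$, or at a node by reflection in the active side. When it leaves a node $z\ne o$, its direction points to the unfolded position of the next stop, a point of $GZ\setminus\{z\}$. Since it misses $Z'$, this direction is a port. In the same way it arrives at nodes through ports.

After leaving a node $z\ne o$ the limit therefore follows a link. After leaving $o$ it runs along a radius to a node and arrives through a port. The link attached to this port lies on the same radius, so it is the source link. Hence the limit is a path of links.

At a node $z\ne o$ the path arrives with velocity $u$ if it is moving forwards, and with velocity $-u'$ or $-u$ if it is moving backwards. It goes straight on or is reflected by the active side, and it must leave through a port. The only possibilities are
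$$u\mapsto u,\quad u\mapsto u',\quad -u\mapsto-u,\quad -u'\mapsto-u,$$
and none of them changes the orientation. The orientation can change only at $o$, from backwards to forwards, and a forward path never returns to $o$.
\end{proof}

\section{The proofs}

Let $T$ be the billiard map. It acts on the set $Y$ of outgoing vectors based on the boundary or on $I$. It is at most two-to-one, and it locally preserves the finite area $d\theta\,dp$, where $\theta$ is the direction of a ray and $p$ the signed distance of its line from a fixed point. Put $\Omega:=\bigcap_nT^nY$. The attractor $\A$ consists of the free flights starting in $\Omega$, so it has positive measure if and only if $\Omega$ has positive area. Since $T$ is finite-to-one, $T\Omega=\Omega$. Comparing areas, almost every point of $\Omega$ has just one preimage in $\Omega$. Thus, up to a null set,
\begin{equation}\label{inv}
T|_\Omega\text{ is invertible and preserves area.}
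\end{equation}

\subsection{Resonators}
A \emph{resonator} is a triangular loop of a network with a junction $m\in I$ and relays $m+s(1,1)$ and $m+s(-1,1)$, traversed in this order (Figure \ref{fig}). Its first side carries two switches $w^+$ and $w^-$, whose straight links belong to the loop. Light enters through $m$ from below and leaves at a switch.

Consider a network made of resonators and of routes leading from their switches, and from $o$, to their entrances. We realize it using parameters
$$1\gg\eta\gg\rho\gg\eps\gg h,$$
each small in terms of the preceding ones. Constants in $O(\cdot)$ do not depend on them.

Let $y$ be the signed distance from the first side of a resonator, positive on the left. At its two relays put homothetic copies of $\Delta(z)$ of size $O(\eta)$, with the node at the midpoint of the active side, large enough to reflect all rays parallel to the loop at distance at most $6\eta$. At $w^+$ and $w^-$ put copies which occupy the ranges $4\eta\le y\le5\eta$ and $\eta\le y\le2\eta$ respectively. The \emph{edges} of these switches are the ends of their active sides with $y=4\eta$ and $y=2\eta$.

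Move the first segment of each route from a switch parallel to itself so that it starts at the edge. Move the last segment of each route parallel to itself onto the line $y=3\eta$ of the resonator which it enters. This displaces the adjacent relays by $O(\eta)$ and changes no direction. At all relays of the routes put copies of $\Delta(z)$ of diameter $\rho$, with the midpoint of the active side at the new position of the node. Finally, on each route from a switch, rotate one of its own relays by an angle $O(\eps)$, to be specified. This gives an $O(\eta)$-realization $\Pi_0$. We let $\Pi$ vary in a neighborhood $\U$ of $\Pi_0$ which is small compared with $h^4$.

The three reflections of a resonator compose to a glide reflection. In $\Pi_0$ its axis is the line of the first side. In $\Pi$ it is still a glide reflection, with a nearby axis, and so \emph{two laps unfold to an exact translation}, of some length $L$, along this axis. This is why no relation between the angles is needed. From now on we measure $y$, and the counterclockwise angle $\theta$ of a ray, from the axis.

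\begin{lemma}\label{sign}
Suppose that an orbit enters a resonator with $y=3\eta+O(\rho)$ and $\theta=O(\rho)$. If $\theta=0$, it stays there and is periodic. If $\pm\theta>0$, it leaves by a reflection in the active side of $w^\pm$. It arrives there with the same angle $\theta$, and the distance $p$ from its line to the edge satisfies
\begin{equation}\label{pinch}
0<p<L|\sin\theta|.
\end{equation}
More precisely, $p$ is the residue modulo $L|\sin\theta|$ of the signed distance from the entering line to the edge, counted positively on the side of the obstacle.
\end{lemma}

\begin{proof}
Along the unfolded orbit $y$ changes at the constant rate $\sin\theta$. As long as $y$ is within $O(\rho)$ of $[2\eta,4\eta]$, both relays and $I$ reflect the orbit. On laps $2,4,\dots$ its true position on the first side is $-y<0$, so it misses both switches. On laps $1,3,\dots$ its true angle is $\theta$, and from one such lap to the next its line moves by $L\sin\theta$ relative to the edges. On the first lap it passes between the switches. If $\theta\ne0$, it drifts towards the switch of the same sign, in steps of size $O(\rho)\ll\eta$. It hits the active side on the first odd lap on which it has passed the edge.
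\end{proof}

By \eqref{pinch}, an orbit which leaves with $\theta=O(\eps)$ deviates from its route by $O(\eps)\ll\rho$. So it is reflected by every relay of the route, and Lemma \ref{sign} applies at its next entrance. If the route has an even number of reflections, counting the one at the switch, the new angle is $\theta+a$. If the number is odd, it is $a-\theta$. Here $a$ depends only on the route and, analytically, on the table. It vanishes before the rotations are made. Rotating one of the route's own relays by $\tau$ changes $a$ by $\pm2\tau$ and has no effect on the other routes.

The next lemma is our source of positive measure.

\begin{lemma}\label{torus}
Suppose that for all small $\theta>0$ the orbits which leave a resonator at $w^+$ with angle $\theta$, and satisfy \eqref{pinch}, enter it again with the same angle $\theta$ after a time bounded independently of $\theta$, with Lemma \ref{sign} applying at that entrance. Then $\A$ has positive measure.
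\end{lemma}

\begin{proof}
Let $e$ be the edge of $w^+$ and $u$ the direction of the axis. The rays of angle $\theta$ satisfying \eqref{pinch} form a beam $B_\theta$; their lines are those which cross the open segment $(e-Lu,e)$.

We claim that for small $\theta$ no vertex splits this beam before it enters again. Only finitely many unfolded vertices can be reached in bounded time. If the claim failed, one of them would lie on rays of $B_\theta$ for arbitrarily small $\theta$, and hence on the half-line $e+\R_{\ge0}u$. But a line of $B_\theta$ meets $e+\R u$ only in the open segment.

Thus $B_\theta$ returns as one parallel beam of width $L\sin\theta$. By Lemma \ref{sign} it is then reduced modulo $L\sin\theta$, so it covers $B_\theta$ bijectively, up to finitely many rays. Hence $\Omega$ contains almost all of $\bigcup_{0<\theta<\theta_0}B_\theta$ for some $\theta_0>0$.
\end{proof}

\subsection{The attractor}\leavevmode

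\begin{proofof}{Theorem \ref{itm}}
Take $d$ resonators, with switches $w_i^\pm$ and translation lengths $L_i$. For $i<d$ lead a route from $w_i^+$ to resonator $i+1$. Lead routes from $w_d^+$, from all the $w_i^-$ and from $o$ to resonator $1$. Give every route from a switch an even number of reflections, and let $a_i^\pm$ be the angle which it adds. The equations
\begin{equation}\label{param}
a_i^-=c_i+t_{i-1},\qquad a_i^+=c_i-c_{i+1}\quad(i<d),\qquad a_d^+=c_d+t_d
\end{equation}
together with $c_1=0$ define a linear isomorphism between the $a_i^\pm$ and the parameters $c_2,\dots,c_d,t_0,\dots,t_d$. Choose the rotations so that in $\Pi_0$ these are the parameters of $\eps F(\cdot/\eps)$, and define $F_\Pi$ by \eqref{param}. Since the $a_i^\pm$ can be varied separately, this is a submersion. Below, $c_i$, $t_i$ and $J$ refer to $F_\Pi$.

(1) Suppose that an orbit enters resonator $1$ as in Lemma \ref{sign}, with angle $x\in J$. By that lemma and \eqref{param}, it passes through resonators $1,2,\dots$ with angles $x-c_1,x-c_2,\dots$ for as long as these are positive. If one of them is zero, the orbit becomes periodic. Otherwise it is sent back to resonator $1$, either at the first negative angle or after resonator $d$, and it enters with angle $F_\Pi(x)\in J$. All these angles are $O(\eps)$, so the orbit never strays from the routes. Call such an orbit \emph{captured}. It satisfies (1), with a short subsegment of $I$ around the junction of resonator $1$.

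We show that every orbit is captured or eventually periodic. If it enters the collector, then by Lemma \ref{frame} it follows the route from $o$ with deviation $O(h)$. Since $h\ll\eps$, it is captured. Otherwise Theorem \ref{network} applies.

An orbit which circles in one resonator forever, in either sense, unfolds to a line at bounded distance from the axis. It is then parallel to the axis and periodic. An orbit following a path backwards cannot cross $I$ from above, so it cannot leave a resonator. Since every infinite backward path reaches a resonator, such an orbit is eventually periodic.

There remain the orbits which move forwards and traverse routes infinitely often. On each route such an orbit hits two consecutive relays of diameter $\rho$, so it deviates from the route by $O(\rho)$. Lemma \ref{sign} therefore applies at every later entrance, and the angles at resonator $1$ evolve by $F_\Pi$. They eventually lie in $J$, and the orbit is captured.

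(2) Let
$$B:=\{(i,x):1\le i\le d,\ x\in J,\ x>c_{i-1}\},$$
and let $E$ be the set of collisions at the switches with coordinates
$$(i,x)\in B,\qquad \theta=x-c_i,\qquad 0<p<L_i|\sin(x-c_i)|.$$
By the proof of (1) almost every orbit meets $E$. Up to a null set, the first return map to $E$ covers the piecewise translation $f:B\to B$ given by
$$f(i,x)=\begin{cases}(i+1,x)&\text{if $i<d$ and $x>c_i$,}\\(1,F_\Pi(x))&\text{otherwise.}\end{cases}$$
Let $\mu(i,x)$ be the length of the part of $\Omega\cap E$ lying over $(i,x)$. By \eqref{inv} the first return map to $\Omega\cap E$ is invertible and preserves area. So for every measurable $C\subset B$ on which $f$ is a translation we have $\int_C\mu\le\int_{fC}\mu$. Hence $\mu\le\mu\circ f$ almost everywhere. Preimages of null sets under $f$ are null, so $\mu$ is nondecreasing along almost every $f$-orbit. On the other hand,
\begin{equation}\label{small}
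\mu(i,x)\le L_i|x-c_i|.
\end{equation}

Every orbit $(x_n)$ of $F_\Pi$ comes arbitrarily close to $\{c_1,\dots,c_d\}$ at arbitrarily late times. Indeed, suppose that it eventually stays at distance at least $\delta$ from this set, and choose large $m<n$ with $|x_n-x_m|<\delta$. Then $x_{n+k}-x_{m+k}=x_n-x_m$ for all $k\ge0$. As the orbit is bounded, $x_n=x_m$, contrary to the assumption.

When $x_n$ is close to $c_i$, the $f$-orbit passes through $(i,x_n)$. Thus \eqref{small} forces $\mu=0$ almost everywhere, that is, $\Omega\cap E$ is null. Almost every point of $\Omega$ is mapped to $\Omega\cap E$ by some power of $T$, so $\Omega$ is null as well.

(3) For small $\theta>0$ the point $c_i+\theta$ is periodic, with the same itinerary as $c_i$. Consider a billiard orbit leaving $w_i^+$ with angle $\theta$. During one period it passes through a fixed sequence of resonators, and then it enters resonator $i$ with angle $\theta$. The intermediate angles are bounded away from zero, because the orbit of $c_i$ contains no other $c_j$. So the time needed is bounded, and Lemma \ref{torus} applies.
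\end{proofof}

\begin{proofof}{Theorem \ref{positive}}
Take one resonator, and lead all three routes to it. Give the route from $w^+$ an odd number of reflections, so that it acts by $\theta\mapsto a-\theta$, and choose $a=\eps$ in $\Pi_0$. In every table of $\U$, an orbit which leaves $w^+$ with a small angle $\theta>0$ enters with angle $a-\theta>\eps/2$. It leaves at $w^+$ again after a bounded time and enters with angle $\theta$. Now apply Lemma \ref{torus}.
\end{proofof}

\subsection{Periodic orbits}
A resonator contains periodic orbits, so here we need a different network.

\begin{proofof}{Theorem \ref{aperiodic}}
Take a single switch $w$, with arrival direction $u$. Route $+$ starts with the reflection at $w$, and route $-$ starts with the straight link. Merge both with the route from $o$ and lead them back to $w$. Give routes $\pm$ an even number of reflections, and let $L_\pm$ be their lengths.

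Use parameters $1\gg\eta\gg\eps\gg h$, and obstacles of diameter $\eta$ at all nodes $z\ne o$. At a relay the node is the midpoint of the active side. At $w$ the node is an end $e$ of the active side, and the obstacle lies to the left of the incoming link. Describe a ray approaching $w$ by its angle $\theta$ with $u$ and by the signed distance $p$ of its line from $e$, positive on the left. If $\theta$ and $p$ are small compared with $\eta$, the ray takes route $+$ when $p>0$ and route $-$ when $p<0$, and it comes back with coordinates $(\theta,p+L_\pm\sin\theta)$.

After a perturbation of size $O(\eps)$ each route still acts by an orientation preserving isometry of the plane. So the return map is
$$(\theta,p)\mapsto\big(\theta+a_\pm,\ p+(L_\pm+O(\eps))\sin\theta+b_\pm\cos\theta\big).$$
Rotating one of the route's own relays changes $a_\pm$ at a nonzero rate. Translating it along its normal keeps $a_\pm$ and changes $b_\pm$ at a nonzero rate, because $u'\ne-u$ at that relay. We can therefore arrange that
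$$a_\pm=\mp\lambda\eps,\qquad b_\pm=\mp\eps,\qquad\text{where}\quad 0<\lambda<\frac{q_0}2,\quad q_0:=\frac1{4\max L_\pm}.$$
Divide both coordinates by $\eps$. As $\eps\to0$ the two branches converge, uniformly on compact sets, to
$$H_\pm(\theta,p)=(\theta\mp\lambda,\ p+L_\pm\theta\mp1).$$
Put $q=\theta-\lambda p$ and $N=\{|p|\le2,\ |q|\le q_0\}$. On $N$ we have $|\theta|<2q_0$, and so $|L_\pm\theta|<1/2$. Hence if $\pm p\ge0$, the image under $H_\pm$ satisfies $|p'|<3/2$ and
$$|q'|=|(1-\lambda L_\pm)q-\lambda^2L_\pm p|\le q_0-\lambda L_\pm(q_0-2\lambda)<q_0 .$$
Thus $H_\pm$ maps the compact set $N\cap\{\pm p\ge0\}$ into the interior of $N$. It follows that for small $\eps$, and for all tables in a small neighborhood $\U$ of the one constructed, an orbit which reaches $\eps N$ follows the two routes forever.

By Lemma \ref{frame} an orbit which enters the collector reaches $\eps N$, and so never comes back to the collector. A periodic orbit therefore avoids the collector. By Theorem \ref{network} it follows a closed path, forwards or backwards. Suppose that in one period it takes route $+$ exactly $m$ times and route $-$ exactly $n$ times, so that $m+n\ge1$. Its angle with the incoming link of $w$ stays small and changes by $\pm(ma_++na_-)$ over one period. Hence $ma_++na_-=0$, and $a_+/a_-$ is rational. The function $a_+/a_-$ is an analytic submersion on $\U$, so this happens only on a countable union of hypersurfaces.
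\end{proofof}

\end{document}
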